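\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\si}{si}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bases of regular matroids]{How many bases can a regular matroid have? Sharp bounds from unit vector realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected multigraph with $n+1$ vertices and $m$ edges has at most $(2m/n)^n/(n+1)$ spanning trees. We prove the same bound for the number of bases of every regular matroid of rank $n$ on $m$ elements or, equivalently, for $\det(AA^\top)$, where $A$ is any totally unimodular $n\times m$ matrix. This determines the Tur\'an density of bases of regular matroids in every rank. Complete graphs with equal edge multiplicities are the only cases of equality, and for non-graphic matroids the bound improves by the factor $80/81$, which is best possible. For cographic matroids we show that the exponential constant $2$ can be replaced by $16/9$ and by no smaller number. The main bound is extended to binary matroids that exclude either the Fano plane or its dual, with the Fano plane as the only exception up to simplification. The results are illustrated by exact values in small rank.
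\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Spanning trees and their generalizations appear in the study of electrical networks, in integer programming and in the design of experiments; see \citet{Sch86}, \citet{BC09} and \citet{Oxl11} for overviews. A basic extremal question is how many of them there can be when the size of the structure is prescribed. For a connected graph $G$ with $n+1$ vertices and $m$ edges, \citet{Gri76} proved that the number of spanning trees satisfies
\begin{equation}\label{grimmett}
\tau(G)\le \frac1{n+1}\Big(\frac{2m}{n}\Big)^n .
\end{equation}
His argument allows multiple edges, and equality holds if each edge of the complete graph $K_{n+1}$ is repeated equally often. Sharper estimates are known for regular graphs of fixed degree \citep{McK83,Lyo05}.

The matrix-tree theorem, on which \eqref{grimmett} rests, holds in greater generality. If $A$ is a totally unimodular $n\times m$ matrix of rank $n$, then $\det(AA^\top)$ is the number of bases among its columns. The matroids arising in this way are called regular. They include the graphic matroids, their duals and many others, and it is natural to ask whether
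\begin{equation}\label{question}
\det(AA^\top)\le \frac1{n+1}\Big(\frac{2m}{n}\Big)^n
\end{equation}
for all such matrices. The evidence from related problems is mixed. Complete graphs have the largest number of elements among simple regular matroids of given rank \citep{Hel57}. On the other hand, they do not maximize the relative size of the smallest cocircuit, where the dual of the Petersen graph already does better; see \citet{KWW22}.

The work closest to ours is that of \citet{PWW25}, who treat the maximal number of bases in a minor-closed class as a hypergraph Tur\'an problem. They solve it for several classes defined by an excluded uniform minor. For binary matroids the limiting density is attained by projective geometries. Since regular matroids are binary, this gives an upper bound in our problem, but one that exceeds the right-hand side of \eqref{question} by the factor $(e/2+o(1))^n$. To the best of our knowledge, the density for regular matroids has not been determined in the literature.

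In this paper we prove \eqref{question} for all $n$ and $m$. The idea is to choose a Euclidean structure in which all columns have length one and the bases span a large volume. Normalizing \emph{every} length, rather than bounding it from above, has two advantages. All triangles of the matroid become congruent, so that configurations can be glued along the decomposition of \citet{Sey80}. Moreover, the effect of contracting a triangle can be computed exactly, which permits an induction in the cographic case.

Section~\ref{sec2} introduces a weighted version of the problem and the realizations used to solve it. Section~\ref{sec3} states the sharp bound and its consequences. Section~\ref{sec4} identifies the exponential growth rate for cographic matroids, and Section~\ref{sec5} treats two larger classes of binary matroids. Examples are collected in Section~\ref{sec6}, and the proofs are given in the appendix.

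We follow the terminology of \citet{Oxl11}. In particular, $\si(M)$ is the simplification of $M$, $M(G)$ and $M^*(G)$ are the graphic and cographic matroids of a multigraph $G$, $F_7$ is the Fano plane, and a triangle is a circuit with three elements.

\section{The weighted problem and geometric preliminaries}\label{sec2}

Let $M$ be a matroid of rank $n\ge1$ on a finite set $E$. For $w\in[0,\infty)^E$ put $|w|=\sum_e w_e$ and
\[
B_M(w)=\sum_{B\text{ basis of }M}\ \prod_{e\in B}w_e,\qquad
\Lambda(M)=\max\{B_M(w):|w|=n\}.
\]
Thus $n^{-n}\Lambda(M)$ is the Lagrangian of the hypergraph of bases. Loops do not occur in $B_M$ and the weights of parallel elements add up, so $\Lambda(M)=\Lambda(\si(M))$. By homogeneity,
\begin{equation}\label{homog}
B_M(w)\le\Lambda(M)\,(|w|/n)^n\le\Lambda(M)\,e^{|w|-n}.
\end{equation}
In particular, a matroid on $m$ elements has at most $\Lambda(M)(m/n)^n$ bases. Inequality \eqref{question} therefore follows if $\Lambda(M)$ is at most
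\[
\kappa_n=\frac{2^n}{n+1}.
\]

\begin{remark}\label{rem:sym}
The function $\log B_M$ is concave on the positive orthant \citep{AOV21,BH20}. If the automorphism group of $M$ is transitive, averaging over it shows that uniform weights are optimal. This solves the problem for any class whose simple members of rank $n$ are all restrictions of a single transitive member, as is the case for graphic and for binary matroids. The argument does not apply to regular matroids, because there is no such universal member once $n\ge4$.
\end{remark}

\begin{definition}
A \emph{unimodular realization} of $M$ is a family $x=(x_e)_{e\in E}$ in an $n$-dimensional Euclidean space with the following property: there is a number $\Delta(x)>0$ such that, for every $n$-element set $B\subseteq E$, the Gram determinant of $(x_e)_{e\in B}$ equals $\Delta(x)$ if $B$ is a basis and $0$ otherwise. It is a \emph{unit realization} if, in addition, $\|x_e\|=1$ for all $e$.
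\end{definition}

The coordinates of a unimodular realization with respect to one of its bases form a totally unimodular matrix. Hence such a realization exists if and only if $M$ is regular. By the Cauchy--Binet formula, $\det(\sum_e w_ex_ex_e^\top)=\Delta(x)B_M(w)$. For a unit realization the matrix on the left has trace $|w|$, and the arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
\Lambda(M)\le 1/\Delta(x).
\end{equation}
This is the easy half of the duality between designs and enclosing ellipsoids \citep{Joh48,KW60}. For a connected loopless multigraph on $n+1$ vertices, assigning the vector $(e_i-e_j)/\sqrt2$ to each edge $ij$ gives a unit realization in the hyperplane of coordinate sum zero. It has $\Delta=1/\kappa_n$, and \eqref{amgm} then reduces to Grimmett's bound.

\section{The sharp bound and first consequences}\label{sec3}

The existence of unit realizations for all loopless regular matroids follows from \citet{MV12}, who show that a unimodular system is the set of minimal vectors of a positive definite form. Our first result provides a realization with a sharp lower bound on its determinant.

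\begin{theorem}\label{thm:real}
Every loopless regular matroid $M$ of rank $n\ge1$ has a unit realization $x$ with $\kappa_n\Delta(x)\ge1$. If $M$ is not graphic, it has one with $\kappa_n\Delta(x)\ge 81/80$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $M$ be a regular matroid of rank $n\ge1$.
\begin{enumerate}
\item We have $\Lambda(M)\le\kappa_n$, with equality if and only if $\si(M)\cong M(K_{n+1})$. In that case the optimal weights are exactly those which vanish on loops and give the same total to all parallel classes.
\item If $M$ is not graphic, then $\Lambda(M)\le\frac{80}{81}\kappa_n$. Equality holds for $M^*(K_{3,3})$.
\end{enumerate}
\end{theorem}

Let $b(m,n)$ be the largest number of bases of a regular matroid of rank $n$ on $m$ elements.

\begin{corollary}\label{cor}
Let $m\ge n\ge1$.
\begin{enumerate}
\item Inequality \eqref{question} holds for every totally unimodular $n\times m$ matrix $A$. Equality holds if and only if the columns of $A$ represent $K_{n+1}$ with all edges repeated equally often.
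\item For every $n$,
\[
\lim_{m\to\infty}\frac{b(m,n)}{\binom mn}=\frac{2^n\,n!}{(n+1)\,n^n}.
\]
\item If $m>81n\binom{n+1}2$, every regular matroid attaining $b(m,n)$ is graphic.
\end{enumerate}
\end{corollary}

\begin{remark}
Consider a linear model whose admissible regression vectors are the columns of a totally unimodular matrix of full row rank $n$. The largest determinant of the information matrix of an approximate design is $n^{-n}\Lambda(M)$, while the uniform design on any basis has determinant $n^{-n}$. By Theorem~\ref{thm:main}, every such saturated design has $D$-efficiency at least $\frac12(n+1)^{1/n}$. The worst case is the model of all paired comparisons.
\end{remark}

\section{An improved bound for cographic matroids}\label{sec4}

Although a cographic matroid comes within two percent of $\kappa_4$, the gap grows exponentially with the rank. For a connected multigraph $G$ of cycle rank $n$ we have
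\begin{equation}\label{cotree}
B_{M^*(G)}(w)=\sum_{S\text{ spanning tree}}\ \prod_{e\notin S}w_e .
\end{equation}
The problem is thus to maximize this polynomial over all graphs of given cycle rank and all edge lengths of given sum.

\begin{theorem}\label{thm:co}
Every cographic matroid $M$ of rank $n\ge1$ satisfies $\Lambda(M)\le(16/9)^n$. If $\Lambda_n^*$ denotes the maximum of $\Lambda(M)$ over these matroids, then
\[
\lim_{n\to\infty}(\Lambda_n^*)^{1/n}=\frac{16}9 .
\]
\end{theorem}

For cubic graphs with equal weights, the corresponding exponential rate is due to \citet{McK83}. Theorem~\ref{thm:co} shows that neither other degrees nor unequal weights can increase it. We do not determine $\Lambda_n^*$ exactly for general $n$.

\section{Extension to non-regular binary matroids}\label{sec5}

By Tutte's theorem, a binary matroid is regular if and only if it has neither $F_7$ nor $F_7^*$ as a minor. If both minors are allowed, projective geometries violate the bound of Theorem~\ref{thm:main} by an exponential factor. It turns out that excluding one of the two is enough. Unimodular realizations are no longer available, and we use the following inequality instead.

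\begin{proposition}\label{prop:sum}
Let $M_1$ and $M_2$ be arbitrary loopless matroids of positive rank. If $P$ is their direct sum or a parallel connection of them, then $\Lambda(P)\le\Lambda(M_1)\Lambda(M_2)$.
\end{proposition}

\begin{theorem}\label{thm:bin}
Let $M$ be a binary matroid of rank $n\ge1$ which has no $F_7$-minor or has no $F_7^*$-minor. If $\si(M)\cong F_7$, then $\Lambda(M)=\frac{54}{49}\kappa_3$. Otherwise $\Lambda(M)\le\kappa_n$, and $\Lambda(M)\le\frac{80}{81}\kappa_n$ unless $M$ is graphic.
\end{theorem}

Consequently, for $n\neq3$, parts (2) and (3) of Corollary~\ref{cor} hold for each of these two classes, with the same proof.

\section{Results in small rank}\label{sec6}

Table~\ref{tab} compares several non-graphic matroids with the complete graph of the same rank. All of them have transitive automorphism groups, so Remark~\ref{rem:sym} gives $\Lambda=b\,(n/m)^n$, where $b$ is the number of bases. The rows for $M^*(K_{3,3})$ and $R_{10}$ show how little room there is in Theorem~\ref{thm:main}.

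\begin{table}[h]
\begin{tabular}{l|rrr|l|r}
\hline\hline
$M$ & $n$ & $m$ & $b$ & $\Lambda(M)$ & $\kappa_n$\\
\hline
$F_7$ & 3 & 7 & 28 & $108/49\approx2.204$ & 2.000\\
$F_7^*$ & 4 & 7 & 28 & $1024/343\approx2.985$ & 3.200\\
$M^*(K_{3,3})$ & 4 & 9 & 81 & $256/81\approx3.160$ & 3.200\\
$R_{10}$ & 5 & 10 & 162 & $81/16\approx5.063$ & 5.333\\
$M^*(\text{Petersen})$ & 6 & 15 & 2000 & $1024/125=8.192$ & 9.143\\
\hline\hline
\end{tabular}
\smallskip
\caption{\it Exact values of $\Lambda$. The first two matroids are not regular.}\label{tab}
\end{table}

\appendix
\section{Proofs}

\subsection{Preliminaries}

Let $M_1$ and $M_2$ be loopless binary matroids of ranks $n_1$ and $n_2$ on sets $E_1$ and $E_2$. Suppose that $T=E_1\cap E_2$ is empty, a single element, or a triangle of both, and let $j\in\{0,1,2\}$ be its rank. Represent $M_1$ and $M_2$ over $\F_2$ in two spaces which meet exactly in the span of $T$, using the same vectors for $T$. The union of these vectors defines a matroid $P_T(M_1,M_2)$ of rank $n_1+n_2-j$. It is the direct sum for $j=0$ and the parallel connection for $j=1$. The $2$-sums and $3$-sums are obtained from such matroids by deleting $T$.

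We use the following known facts, all of which can be found in \citet{Oxl11}.
\begin{enumerate}
\item[(F1)] Two totally unimodular matrices that agree modulo $2$ differ by sign changes of rows and columns \citep{Cam63}. Hence two unimodular realizations of one matroid differ by an invertible linear map and sign changes of the vectors.
\item[(F2)] A matroid that is not $3$-connected is a direct sum or a $2$-sum of two matroids isomorphic to proper minors of it.
\item[(F3)] A $3$-connected regular matroid is graphic, cographic, isomorphic to $R_{10}$, or a $3$-sum of two regular matroids each of which contributes at least six elements \citep{Sey80}.
\item[(F4)] A $3$-connected binary matroid without an $F_7$-minor is regular or isomorphic to $F_7^*$, and dually \citep{Sey80}.
\item[(F5)] If a vertex of degree at least four in a simple $3$-connected graph is split into two adjacent vertices of degree at least three, the resulting graph is simple and $3$-connected \citep{Tut61}.
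\end{enumerate}
A simple binary matroid with at least two elements has rank at least two, and one with at least four elements has rank at least three. Thus, if a simple binary matroid $M$ of rank $n$ is a sum as in (F2) or (F3), then
\begin{equation}\label{decomp}
M=P_T(M_1,M_2)\setminus T,\qquad n=n_1+n_2-j,\qquad j<n_1,n_2<n.
\end{equation}
In this situation, a direct calculation gives
\begin{equation}\label{arith}
\frac{\kappa_n\kappa_j}{\kappa_{n_1}\kappa_{n_2}}
=1+\frac{(n_1-j)(n_2-j)}{(j+1)(n+1)}
\ge1+\frac{n-j-1}{(j+1)(n+1)} .
\end{equation}
For $n\ge4$ the right-hand side is at least $6/5$ if $j\le1$, and at least $16/15$ if $j=2$. We also note that every simple binary matroid of rank at most three, other than $F_7$, is a restriction of $M(K_4)$ and hence graphic.

By Cramer's rule, the three vectors of a triangle in a unimodular realization sum to zero after suitable sign changes. In a unit realization they then form angles of $120$ degrees, so any two of them have Gram determinant $3/4=1/\kappa_2$. This allows us to glue unit realizations. Sums of unimodular systems, without the metric, are discussed by \citet{DG99}.

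\begin{proposition}\label{prop:glue}
If $M_1$ and $M_2$ have unit realizations with determinants $\Delta_1$ and $\Delta_2$, then $P_T(M_1,M_2)$ has a unit realization with determinant $\kappa_j\Delta_1\Delta_2$.
\end{proposition}

\begin{proof}
After sign changes, the two realizations of $T$ are congruent. We may therefore place the realizations in subspaces $V_1$ and $V_2$ of a Euclidean space $V=V_1+V_2$ such that they agree on $T$, the space $V_0=V_1\cap V_2$ is spanned by $T$, and the orthogonal complements $W_i$ of $V_0$ in $V_i$ are orthogonal to each other. Every basis of $T$ has Gram determinant $1/\kappa_j$.

Let $B\subseteq E_1\cup E_2$ be a basis of $V$. Put $B_1=B\cap E_1$ and $B_2=B\setminus E_1$, and let $U_i$ be the span of $B_i$. Since $V/V_0=V_1/V_0\oplus V_2/V_0$, we have $U_i+V_0=V_i$. As $U_1\cap U_2=\{0\}$, counting dimensions yields
\[
V_0=(U_1\cap V_0)\oplus(U_2\cap V_0).
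\]
Each $U_i\cap V_0$ has a basis $T_i\subseteq T$. This is clear unless $j=2$ and the intersection is a line. In that case $U_i$ is a hyperplane of $V_i$, and the linear form $\Delta_i^{-1/2}\det(B_i,\cdot)$ on $V_i$ takes values in $\{0,\pm1\}$ on $T$. A signed sum of these three values is zero, so one of them vanishes, as required.

In exterior algebra notation we can now write $\bigwedge B_i=(\bigwedge T_i)\wedge\omega_i$, where $\omega_i$ is a product of $n_i-j$ vectors of $V_i$. Let $\omega_i'$ be the product of their orthogonal projections onto $W_i$. The sets $T_1\cup T_2$, $B_1\cup T_2$ and $B_2\cup T_1$ are bases of $V_0$, $V_1$ and $V_2$, respectively. Hence $\Delta_i=\|\omega_i'\|^2/\kappa_j$, and the Gram determinant of $B$ is
\[
\|\omega_1'\|^2\,\|\omega_2'\|^2/\kappa_j=\kappa_j\Delta_1\Delta_2,
\]
which does not depend on $B$.

It remains to identify the matroid. Let $\Gamma_i$ be the group generated by the vectors of $E_i$. By Cramer's rule, every basis of $M_i$ is a $\Z$-basis of $\Gamma_i$, so reduction to $\Gamma_i/2\Gamma_i$ gives a binary representation of $M_i$. Extend a basis of $T$ to a basis of $M_1$ and to a basis of $M_2$. The union is a $\Z$-basis of $\Gamma=\Gamma_1+\Gamma_2$, and therefore reduction to $\Gamma/2\Gamma$ represents $P_T(M_1,M_2)$. By the preceding paragraph, all maximal minors with respect to this basis lie in $\{0,\pm1\}$. The real and the binary configuration thus have the same bases.
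\end{proof}

\subsection{Proofs for Section \ref{sec3}}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We use induction on $n$. Parallel elements can be given the same vector, so we may assume that $M$ is simple. Graphic matroids were treated at the end of Section~\ref{sec2}. Let $M$ be non-graphic, so that $n\ge4$.

If $M$ has a decomposition \eqref{decomp} with regular parts, then the induction hypothesis, Proposition~\ref{prop:glue} and \eqref{arith} give a unit realization of $P_T(M_1,M_2)$ with $\kappa_n\Delta\ge16/15$. Deleting $T$ changes neither the rank nor $\Delta$. By (F2) and (F3), the remaining possibilities are that $M\cong R_{10}$ or that $M$ is $3$-connected and cographic. These are covered by the next two propositions.
\end{proof}

\begin{proposition}\label{prop:r10}
The matroid $R_{10}$ has a unit realization with $\kappa_5\Delta=256/243$.
\end{proposition}

\begin{proposition}\label{prop:cubic}
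Let $n\ge4$ and assume that Theorem~\ref{thm:real} holds in rank $n-2$. Then every $3$-connected cographic matroid of rank $n$ has a unit realization with $\kappa_n\Delta\ge81/80$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:r10}]
Consider the ten vectors $e_i+e_k\in\R^5$, $i<k$, indexed by the edges of $K_5$. Five of them are independent exactly when each component of the corresponding spanning subgraph contains a single cycle and this cycle is odd. On five vertices there can be only one such component, and the determinant is $\pm2$. Thus every basis is a $\Z$-basis of the lattice $\Gamma$ of integer vectors with even coordinate sum. The map
\[
z\mapsto z+\tfrac12(z_1+\dots+z_5)(1,\dots,1)\pmod 2
\]
induces an isomorphism $\Gamma/2\Gamma\to\F_2^5$. It sends our vectors to the ten vectors with exactly three ones, which form the standard representation of $R_{10}$. Hence they are a unimodular realization of $R_{10}$ for any inner product.

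Choose the inner product with matrix $\frac23I-\frac1{12}J$, where $J$ is the all-ones matrix. Its eigenvalues are $\frac23$, with multiplicity four, and $\frac14$. Each vector has squared length $\frac43-\frac13=1$, and $\Delta=4\cdot(\frac23)^4\cdot\frac14=\frac{16}{81}$. Since $\kappa_5=\frac{16}3$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cubic}]
The matroid has the form $M=M^*(G)$ for a simple $3$-connected graph $G$ of cycle rank $n$. Splitting a vertex adds one element to $M^*(G)$ and preserves its rank. By (F5) we may therefore assume that $G$ is cubic. Then $G$ has $2n-2$ vertices, $M$ is simple, and the three edges at any vertex form a triangle of $M$.

We first construct some unit realization. Orient the edges, let $H$ be the real cycle space, and let $x_e\in H^*$ be the coordinate functional of the edge $e$. These functionals represent $M$. Each basis among them is dual to a system of fundamental cycles, which is a $\Z$-basis of the lattice of integer flows. They thus form a unimodular realization for every inner product on $H^*$. For each subgraph with all degrees even, fix a flow which equals $\pm1$ on that subgraph and $0$ elsewhere. Let $Y$ be chosen uniformly among these flows, and put
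\[
\langle x,x'\rangle=2\,\mathbb E[x(Y)x'(Y)].
\]
The cycles span $H$, so this is an inner product. As $G$ has no bridge, every edge lies in exactly half of the even subgraphs, and $\|x_e\|=1$.

The positive semidefinite forms on $H^*$ which equal one on all $x_e$ form a compact set. From now on we use one that maximizes $\Delta=\Delta(x)$. It is positive definite by the preceding paragraph. If $K$ is symmetric and $\langle x_e,Kx_e\rangle=0$ for all $e$, then the form $\langle\cdot,(I+tK)\cdot\rangle$ is admissible for small $|t|$, and maximality forces $\tr K=0$. Hence there are real numbers $w_e$, not necessarily nonnegative, such that
\begin{equation}\label{john}
\sum_e w_e\,x_ex_e^\top=I,\qquad \sum_ew_e=n,
\end{equation}
where the second identity is the trace of the first. Every edge has two ends, so there is a vertex whose set $T$ of incident edges has total weight at least $2n/(2n-2)$. Consequently,
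\begin{equation}\label{rest}
\sum_{e\notin T}w_e\le n-\frac n{n-1}=\frac{n(n-2)}{n-1}.
\end{equation}

For $e\notin T$, let $y_e$ be the projection of $x_e$ onto the orthogonal complement of the plane spanned by $T$. These vectors form a unimodular realization of $M/T$, and
\[
\Delta=\tfrac34\Delta(y),\qquad\sum_{e\notin T}w_e\,y_ey_e^\top=I_{n-2}
\]
by \eqref{john}. The matroid $M/T$ is regular of rank $n-2$. It is loopless, because a line of a simple binary matroid has at most three points. By the hypothesis and (F1), there is an invertible linear map $A$ with $\|Ay_e\|=1$ for all $e\notin T$ and $\det(AA^\top)\Delta(y)\ge1/\kappa_{n-2}$. Now
\[
\tr(AA^\top)=\sum_{e\notin T}w_e\|Ay_e\|^2=\sum_{e\notin T}w_e,
\]
regardless of the signs of the weights. Since $AA^\top$ is positive definite, \eqref{rest} and the arithmetic-geometric mean inequality give $\det(AA^\top)\le(n/(n-1))^{n-2}$. Using $\kappa_n/\kappa_{n-2}=4(n-1)/(n+1)$, we obtain
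\[
\kappa_n\Delta\ge\frac3{a_n},\qquad a_n=\Big(\frac n{n-1}\Big)^{n-1}\frac{n+1}n .
\]
We have $a_4=80/27$ and $a_5=375/128<80/27$. For $n\ge6$,
\[
\log a_n=1-\sum_{i\ge1}\frac1{i(i+1)n^i}+\log\Big(1+\frac1n\Big)\le1+\frac1{2n}\le\frac{13}{12}<\log\frac{80}{27}.
\]
Thus $\kappa_n\Delta\ge81/80$ in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Optimal weights vanish on loops, so we may assume that $M$ is loopless. Both inequalities follow from \eqref{amgm} and Theorem~\ref{thm:real}. In particular, equality in (1) requires $M$ to be graphic. Represent $M$ by a connected multigraph on $n+1$ vertices and use the vectors $(e_i-e_k)/\sqrt2$. For $|w|=n$ we have $B_M(w)=\kappa_n$ if and only if $\sum_ew_ex_ex_e^\top$ is the identity on the hyperplane of coordinate sum zero, that is, if and only if it equals $I-J/(n+1)$. Comparing off-diagonal entries, this says that the edges between any two distinct vertices have total weight $2/(n+1)$. Finally, $K_{3,3}$ has $81$ spanning trees, so
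$\Lambda(M^*(K_{3,3}))\ge81(4/9)^4=\frac{80}{81}\kappa_4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $A$ has rank less than $n$, then $\det(AA^\top)=0$. Otherwise (1) follows from Theorem~\ref{thm:main} with $w_e=n/m$. For the other parts let $N=\binom{n+1}2$ and $m\ge N$. Repeating each edge of $K_{n+1}$ at least $\lfloor m/N\rfloor$ times gives
\[
\kappa_n\Big(\frac mn\Big)^n\ge b(m,n)\ge\kappa_n\Big(\frac{m-N}n\Big)^n\ge\kappa_n\Big(\frac mn\Big)^n\Big(1-\frac{nN}m\Big).
\]
This proves (2). If $m>81nN$, the last factor exceeds $80/81$, and (3) follows from Theorem~\ref{thm:main}(2).
\end{proof}

\subsection{Proofs for Section \ref{sec4}}

We need an estimate for the weighted number of spanning trees $\tau(G,c)=\sum_S\prod_{e\in S}c_e$. It is a Gaussian version of the principle that the Bethe approximation underestimates the partition function of an attractive model \citep[see][]{Ruo12}, and we give a direct proof. For $t\ge0$ let $\rho(t)\in[0,1)$ solve $\rho/(1-\rho^2)=t$, and put
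\begin{equation}\label{psi}
\psi(t)=2\int_0^t\{1-\rho(u)\}\,du=\frac{2\rho(t)}{1+\rho(t)}-\log\{1-\rho(t)^2\}.
\end{equation}
The second identity is checked by writing the first summand as $2t\{1-\rho(t)\}$ and differentiating.

\begin{proposition}\label{prop:bethe}
Let $G$ be a connected multigraph with $v$ vertices and positive edge weights $c_e$. For every $s>0$,
\[
\log\tau(G,c)\le s-v(1+\log s)+\sum_e\psi(sc_e).
\]
\end{proposition}

\begin{proof}
As $\psi\ge0$, we may delete all loops. Let $A$ be the weighted adjacency matrix. For $t\in[0,1]$ define
\[
f(t)=\max_D\big\{\log\det(D-tA)-s\tr D\big\},
\]
where $D$ ranges over the diagonal matrices for which $K=D-tA$ is positive definite. In terms of the eigenvalues $\mu_i$ of $K$, the objective is $\sum_i(\log\mu_i-s\mu_i)$, so the maximum is attained. With $C=K^{-1}$, the Hessian in $D$ is $-(C_{ik}^2)_{i,k}$, which is negative definite by the Schur product theorem. The maximizer is therefore unique and depends smoothly on $t$. At the maximizer, $C_{ii}=s$ for all $i$, and
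\[
f'(t)=-\tr(CA)=-2\sum_{e=ik}c_eC_{ik},\qquad f(0)=-v(1+\log s).
\]

Fix an edge $e=ik$, write $C_{ik}=sr$, and let $R$ be the set of all other vertices. The matrix $K_{RR}$ is positive definite with nonpositive off-diagonal entries, so its inverse has nonnegative entries. The inverse of the $\{i,k\}$-block of $C$ is the Schur complement of $K_{RR}$ in $K$. Comparing off-diagonal entries gives
\[
-\frac r{s(1-r^2)}=K_{ik}-K_{iR}K_{RR}^{-1}K_{Rk}\le K_{ik}\le-tc_e .
\]
Hence $r\ge\rho(stc_e)$, and integration yields
\[
f(1)\le-v(1+\log s)-2\sum_e\int_0^{sc_e}\rho(u)\,du.
\]
Finally, let $D$ be the diagonal matrix of weighted degrees, with $1$ added to one entry. Then $D-A$ is positive definite and, by the matrix-tree theorem, has determinant $\tau(G,c)$. Thus $\log\tau(G,c)\le f(1)+s(1+2\sum_ec_e)$, which gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:co}]
For $n=1$ we have $\Lambda(M)=1$. Let $n\ge2$, and assume without loss of generality that $M$ is simple. Then $M=M^*(G)$ for a connected multigraph $G$ of minimum degree at least three. Splitting vertices adds elements without changing the rank, and so cannot decrease $\Lambda$. We may thus assume that $G$ is cubic, with $2(n-1)$ vertices and $3(n-1)$ edges.

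Put $s=2/3$. For $u>0$ let $\rho=\rho(s/u)$, so that $u=s(1-\rho^2)/\rho$. By \eqref{psi},
\[
\log u+\psi(s/u)-\frac u3=\log\frac23-\log\rho+\frac{2\rho}{1+\rho}-\frac29\Big(\frac1\rho-\rho\Big).
\]
The derivative of the right-hand side with respect to $\rho$ is
\[
\frac{(1+\rho^2)(1-2\rho)(2-\rho)}{9\rho^2(1+\rho)^2},
\]
so its maximum over $(0,1)$ is attained at $\rho=1/2$. Therefore
\begin{equation}\label{tangent}
\log u+\psi(s/u)\le\log\frac43+\frac{1+u}3\qquad(u>0).
\end{equation}
Let $w$ be positive with $|w|=3n$, and put $c_e=1/w_e$. By \eqref{cotree}, $B_M(w)=\tau(G,c)\prod_ew_e$. Proposition~\ref{prop:bethe} and \eqref{tangent} give
\begin{align*}
\log B_M(w)&\le\frac23-2(n-1)\Big(1+\log\frac23\Big)+3(n-1)\Big(\log\frac43+\frac13\Big)+n\\
&=\frac53+(n-1)\log\frac{16}3\le n\log\frac{16}3 ,
\end{align*}
because $e^{5/3}<16/3$. By homogeneity and continuity, $\Lambda(M)\le(16/9)^n$.

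For the lower bound, choose connected cubic graphs $G_n$ on $2n-2$ vertices which have $o(n)$ cycles of each fixed length. Random cubic graphs have these properties with high probability. For any such sequence, $\tau(G_n)^{1/(2n-2)}\to4/\sqrt3$ \citep{McK83,Lyo05}. Uniform weights give $\Lambda_n^*\ge\tau(G_n)\{n/(3n-3)\}^n$, and the $n$th root of the right-hand side tends to $16/9$.
\end{proof}

\subsection{Proofs for Section \ref{sec5}}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
For a direct sum, $B_P=B_{M_1}B_{M_2}$, and the claim follows from the second bound in \eqref{homog}. Let $P$ be the parallel connection at an element $p$, so that $P$ has rank $n=n_1+n_2-1$. By continuity it suffices to consider positive $w$ with $|w|=n$. Keep the weights on $E_i\setminus\{p\}$, denote their sum by $s_i$, and give $p$ a variable weight $t$. Then $B_{M_i}=q_i(a_i+t)$ with $q_i>0$ and $a_i\ge0$. A basis of $P$ is the union of a basis of one part and a basis of the contraction of $p$ in the other part. Separating the bases that contain $p$ from those that do not, we find
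\[
B_P(w)=q_1q_2(a_1+a_2+w_p).
\]
Put $t_i=\max\{1-a_i,0\}$, $d_i=a_i+t_i\ge1$ and $z=1+w_p-t_1-t_2$. By \eqref{homog}, $q_id_i\le\Lambda(M_i)e^{s_i+t_i-n_i}$. Since $s_1+s_2=n-w_p$, it follows that
\[
B_P(w)\le\Lambda(M_1)\Lambda(M_2)\,\frac{d_1+d_2-1+z}{d_1d_2}\,e^{-z}.
\]
If $z\ge0$, the fraction is at most $1+z$, because $d_1+d_2-1\le d_1d_2$. If $z<0$, then $t_1+t_2>1$, so both $t_i$ are positive, $d_1=d_2=1$, and the fraction equals $1+z$. In both cases we conclude from $(1+z)e^{-z}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bin}]
By Remark~\ref{rem:sym}, $\Lambda(F_7)=28(3/7)^3=\theta\kappa_3$ with $\theta=54/49$, and $\Lambda(F_7^*)=28(4/7)^4<\frac{80}{81}\kappa_4$. We proceed by induction on $n$. In view of Theorem~\ref{thm:main}, we may assume that $M$ is simple, not regular, and isomorphic to neither $F_7$ nor $F_7^*$. Then $n\ge4$. By (F4) and (F2), $M$ has a decomposition \eqref{decomp} with $j\le1$ whose parts again satisfy the hypothesis of the theorem. Proposition~\ref{prop:sum} gives $\Lambda(M)\le\Lambda(M_1)\Lambda(M_2)$.

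Recall that $\kappa_0=\kappa_1=1$. If at most one part simplifies to $F_7$, the induction hypothesis and \eqref{arith} give $\Lambda(M)\le\frac56\theta\kappa_n$. If both do, then $n_1=n_2=3$, the left-hand side of \eqref{arith} is at least $4/3$, and $\Lambda(M)\le\frac34\theta^2\kappa_n$. Both factors are smaller than $0.92<80/81$, which completes the proof.
\end{proof}

\end{document}
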